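\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\hA}{\widehat A}
\newcommand{\hV}{\widehat V}
\newcommand{\w}{\mathsf w}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}

\title[The skein module near a root of unity]{The transport equation of the Kauffman skein module at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
March\'e conjectured that the Kauffman skein module of a 3-manifold with boundary is governed, at first order near $t=-1$, by a transport equation for the Reidemeister torsion. We prove a transport equation near every root of unity of order $2N$, with $N$ odd, on the regular irreducible characters of any such manifold. For toric boundary we solve the associated $q$-difference equations to all orders. The amplitude is the product of the square root of the torsion, an $N$-th root of a rational function, and a power series whose coefficients are rational functions. The monodromy of the $N$-th root is that of the Chern--Simons invariant, reduced modulo $N$.
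\end{abstract}
\maketitle

\section{Introduction}

The Kauffman bracket skein module of an oriented 3-manifold $M$ is spanned by the banded links in $M$, subject to local relations which depend on a parameter $t$. At $t=-1$ it is the ring of functions on the $\mathrm{SL}_2(\C)$ character variety $X(M)$. March\'e \cite{Mar} studied the next order, $t=-1+\epsilon$ with $\epsilon^2=0$. He conjectured that if a skein $f+\epsilon f'$ on $\partial M$ vanishes in $M$, then
\begin{equation}\label{marche}
f'=-\tfrac12\dv_T(X_f),\qquad\text{where }\dv_T(X_f)=\frac{L_{X_f}T}{T}.
\end{equation}
Here $X_f$ is the Hamiltonian vector field of $f$ and $T$ is the adjoint Reidemeister torsion, seen as a volume form on $X(M)$. He proved this transport equation for thickened surfaces and handlebodies. For torus knots and the figure eight knot it goes back to his work with Charles, see \cite{CM,Mar}.

This article treats two questions which lie beyond \eqref{marche}: what happens at other roots of unity, and what happens at higher orders. Let $\zeta$ be a root of unity of order $2N$, with $N$ odd. We show that the skein module at $t=\zeta$ is, over an explicit open set of irreducible characters, a vector bundle $V$ of rank $n=N^d$, where $2d=\dim X(\partial M)$. Its first order deformation is described by differential operators $D_f$ on $V$. Using only skein modules at $t=\zeta$, we construct a nowhere vanishing section $\delta$ of $\det V$, defined up to roots of unity, and we prove that on the regular characters
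\begin{equation}\label{transport}
D_f\,\delta=\frac n2\,\dv_T(X_f)\,\delta .
\end{equation}
This is Theorem \ref{main1}. The boundary may have any number of components, of any positive genus. For $N=1$, the section $\delta$ is the empty link and \eqref{transport} reduces to \eqref{marche}.

When $\partial M$ consists of tori, the skein module is a system of $q$-difference equations. Theorem \ref{main2} says that near $t=\zeta$ its formal solutions along a regular component have the form
\[
e^{S/\hbar}\,\sqrt{T}\;u\,\bigl(R_0+\epsilon R_1+\epsilon^2R_2+\cdots\bigr),
\]
where $u^N$ and all the $R_k$ are rational functions, and it gives the monodromy of $u$. Each term is a priori obtained by integrating an algebraic 1-form, so one would expect exponentials of abelian integrals. The theorem says that none occurs apart from $e^{S/\hbar}$. At higher orders this goes beyond \eqref{marche} even for $N=1$. It applies, for instance, to the geometric component of every cusped hyperbolic manifold.

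Series of this shape are predicted by quantum modularity \cite{GZ}. Dimofte and Garoufalidis \cite{DG} constructed such series from ideal triangulations, and their one-loop term at $N=1$ was identified with the torsion by Ming and Wu \cite{MW}. The role of the Chern--Simons periods is anticipated in the quantization condition of \cite{GuS}. We use no triangulation of $M$, and to our knowledge these predictions had not been derived from the skein module. At $\epsilon=0$ we rely on \cite{BW,Le,GJS,FKL}; the bundle $V$ extends to manifolds with boundary the results of \cite{FKL} on handlebodies and closed manifolds. The closest work at higher orders is that of Gunningham and Safronov \cite{GS}, on closed manifolds near $t=-1$. They show that a period attached to a Heegaard splitting vanishes, using the fact that the second cohomology of the character stack of a surface has rank one. Section \ref{mono} follows that strategy, and uses derivations in $\epsilon$ as they do.

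Section \ref{motiv} contains the statements. In Section \ref{examples} we treat thickened surfaces and compression bodies. The main observation is that the operators attached to annuli integrate to algebraic actions of $\C^*$. Section \ref{glue} proves Theorem \ref{main1} by gluing, and Section \ref{mono} proves Theorem \ref{main2}. By \cite{Bar}, a spin structure identifies the skein modules at $t$ and $-t$, so roots of unity of odd order are covered as well. We do not treat orders divisible by 4, nor reducible or non-regular characters.

\section{Motivations}\label{motiv}

\subsection{Skein modules near a root of unity}\label{facts}
Throughout, $N$ is odd, $\zeta$ is a primitive $2N$-th root of unity and
\[t=\zeta e^{-\epsilon/N^2}\in\C[[\epsilon]].\]
Manifolds are compact and oriented, closed surfaces have no spherical component, and character varieties are schemes. We write $\hS(M)$ for the skein module over $\C[[\epsilon]]$, $\mathcal S'(M)$ for its reduction modulo $\epsilon^2$ and $V_M$ for its reduction modulo $\epsilon$. For a closed surface $F$, we write $\hA_F$ for the skein algebra, $A_F=\hA_F/\epsilon$ and $Z_F=\OO(X(F))$.

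Put $d(F)=\sum_j\max(1,3g_j-3)$, where the $g_j$ are the genera of the components. Let $X^\circ(F)$ be the set of characters which are irreducible on each component of genus at least 2, and which take a value other than $\pm2$ on each torus. It is a symplectic manifold of dimension $2d(F)$. We use the following known facts.

\begin{enumerate}
\item[(a)] For $N=1$ one has $V_M=\OO(X(M))$, a knot $\gamma$ being the function $-\Tr\rho(\gamma)$ \cite{Bul,PS}. In the basis of multicurves, the product of $\hA_F$ is $fg+\frac\epsilon2\{f,g\}+O(\epsilon^2)$, where $\{\,,\}$ is a multiple of the Goldman bracket \cite{BFK}. We set $X_f=\{f,\cdot\}$.
\item[(b)] Let $P_N$ be the polynomial with $P_N(z+z^{-1})=z^N+z^{-N}$. Letting a knot $\gamma$ act by union with $P_N(\gamma)$ makes $V_M$ into an $\OO(X(M))$-module, and likewise for tangles \cite{BW,Le}.
\item[(c)] In this way $Z_F$ is the centre of $A_F$. The algebra $A_F$ is a finite torsion-free $Z_F$-module, and is Azumaya of degree $N^{d(F)}$ over $X^\circ(F)$ \cite{FG,GJS,FKL}. For a handlebody $H$ of genus $g\ge2$, the fibre of $V_H$ at an irreducible character has dimension $N^{3g-3}$ \cite{FKL}.
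\item[(d)] The skein modules of thickened surfaces are free, also for tangles with ends on the vertical boundary. Attaching a 2-handle divides the skein module by the handle slides, and attaching a 3-handle does not change it \cite{Prz}.
\end{enumerate}

We denote by $\tr$ the reduced trace of $A_F$, normalized by $\tr(1)=1$. For $a,b\in\hA_F$, we write $a\equiv b$ if $a-b=\epsilon c$ where $c$ is traceless modulo $\epsilon$.

The algebra $Z_F$ is generated by the non-separating simple closed curves. Indeed, by the trace identities it suffices to have, for each non-empty set of standard generators of the fundamental group of a component, one curve running once through each of them, and this curve can be taken simple. Given $f\in Z_F$, write it as a polynomial in such curves, replace each curve $\gamma$ by $P_N(\gamma)$, and average each monomial over the orderings of its factors. We call the result $\tilde f\in\hA_F$. Proposition \ref{surface} shows that $\tilde f$ is well defined up to $\equiv$. For $N=1$ it is, modulo $\epsilon^2$, the element $f$ written in the basis of multicurves.

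\subsection{The transport equation}
Let $M$ be connected with non-empty boundary. Put $d=d(\partial M)$ and $n=N^d$, and let $r:X(M)\to X(\partial M)$ be the restriction. Let $X^\circ(M)$ be the open subscheme of irreducible characters mapping to $X^\circ(\partial M)$. A point $\rho\in X^\circ(M)$ is \emph{regular} if $\dim H^1(M,\Ad_\rho)=d$. At a regular point, $X(M)$ is smooth and $r$ is a Lagrangian immersion.

At such a point, $H^2(M,\Ad_\rho)$ has one generator for each boundary torus. We take it dual to an invariant element of $\mathfrak{sl}_2$ with eigenvalues $\pm1$. The Reidemeister torsion is then a volume form $T$, defined up to sign \cite{Por}. It is an algebraic form on the cover where an eigenline is chosen for each torus.

\begin{theorem}\label{main1}
Let $Y$ be a connected component of the set of regular characters.
\begin{enumerate}
\item The module $V=V_M$ is locally free of rank $n$ over $X^\circ(M)$.
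\item Let $f\in Z_{\partial M}$ vanish on $r(Y)$. There is a unique operator $D_f$ on $V|_Y$ which satisfies $D_f(gv)=X_f(g)v+gD_fv$, and such that $D_fw=w'$ on $Y$ whenever $\tilde fw=\epsilon w'$ in $\mathcal S'(M)$.
\item Some positive power of $\det V$ has a nowhere vanishing algebraic section over $X^\circ(M)$ whose local roots $\delta$ satisfy Equation \eqref{transport} for all $Y$ and $f$. This section is constructed from skein modules at $\epsilon=0$. For $N=1$, $\delta$ is the empty link.
\end{enumerate}
\end{theorem}

In \eqref{transport}, $D_f$ acts on $\det V$ by the Leibniz rule. For $N=1$, a relation $(f+\epsilon f')\cdot\emptyset=0$ gives $D_f\emptyset=-f'$, which yields \eqref{marche}.

For general $N$, the single equation \eqref{transport} determines $D_f$. Indeed $D_f(av)=\epsilon^{-1}[\tilde f,a]v+aD_fv$ for $a\in\hA_{\partial M}$, and $A_{\partial M}$ acts on each fibre of $V$ as the full matrix algebra. So the boundary determines $D_f$ up to the addition of a function, and \eqref{transport} identifies that function.

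\subsection{The $q$-difference equations at all orders}\label{wkb}
Suppose that $\partial M$ consists of $d$ tori. By \cite{FG}, $\hA_{\partial M}$ is the symmetric part of a product of quantum tori $\mathsf L_j\mathsf M_j=t^2\mathsf M_j\mathsf L_j$. The curves of a suitably oriented basis of the $j$-th torus are $-\mathsf M_j-\mathsf M_j^{-1}$ and $-\mathsf L_j-\mathsf L_j^{-1}$. Modulo $\epsilon$, the elements $m_j=\mathsf M_j^N$ and $l_j=\mathsf L_j^N$ are the eigenvalues of these two curves.

Let $\T_1=(\C^*)^{2d}$ have coordinates $(m_j,l_j)$, and let $\T_N$ be its cover with coordinates $x_j^N=m_j$, $y_j^N=l_j$. Let $Y_N$ be the pull-back of $Y$ to $\T_N$. As $Y$ is Lagrangian, we may choose the bases so that the $x_j$ are local coordinates on a dense open subset of $Y_N$. On this subset we write
\[T=\vartheta\,\frac{dm_1}{m_1}\wedge\dots\wedge\frac{dm_d}{m_d},\qquad dS=\sum_j\log y_j\,\frac{dx_j}{x_j}.\]

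Put $\hbar=-2\epsilon/N^2$, so that $t^2=\zeta^2e^{\hbar}$. Consider the expressions $\psi=e^{S/\hbar}\sum_{k\geq 0}\epsilon^ka_k(x)$, where $a_k$ is a holomorphic germ with values in $\C^n$. We index the entries by $\nu\in(\Z/N)^d$. The quantum torus acts by
\[(\mathsf M_j\psi)_\nu=\zeta^{2\nu_j}x_j\psi_\nu,\qquad(\mathsf L_j\psi)_\nu(x)=\psi_{\nu+e_j}(x_1,\dots,e^\hbar x_j,\dots,x_d).\]
The induced action on the $a_k$ does not depend on the branch of $S$, so these expressions form a sheaf of modules $\mathcal F$. One should think of $\psi_\nu(x)$ as the value at $\zeta^{2\nu}x$ of a single function.

Let $\iota$ be the inversion of $\T_N$. Given a loop $\gamma$ in $Y_N$, choose a 2-chain $\Gamma$ in $\T_N$ bounded by $\gamma+\iota\gamma$ and set
\[\kappa(\gamma)=\frac1{2(2\pi i)^2}\int_\Gamma\ \sum_j\frac{dl_j}{l_j}\wedge\frac{dm_j}{m_j}.\]
This number is well defined modulo $N^2/2$. Up to normalization it is the variation of the Chern--Simons invariant along $\gamma$, see \cite{KK}.

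\begin{theorem}\label{main2}
Near a general point of $Y_N$ there is a morphism of $\hA_{\partial M}$-modules $\Psi:\hS(M)\to\mathcal F$ of the form
\[\Psi(w)=e^{S/\hbar}\,\sqrt\vartheta\;u\sum_{k\geq0}\epsilon^kR_k(w),\]
with the following properties.
\begin{enumerate}
\item The function $u^N$ and the entries of all the $R_k(w)$ are rational functions on $Y_N$. The map $R_0$ induces a generic isomorphism from $V$ to $\OO^n$.
\item One has $\kappa(\gamma)\in\Z[\frac12]$, and continuation along $\gamma$ multiplies $u$ by $\eta^{\kappa(\gamma)}$. Here $\eta$ is a primitive $N$-th root of unity which depends only on $\zeta$, and the exponent is read modulo $N$.
\end{enumerate}
\end{theorem}

The proof also shows that, up to a factor in $\C[[\epsilon]]$, $\Psi$ is the only morphism from the localized skein module to $\mathcal F$.

\section{Examples}\label{examples}

An element of $\hA_F/\epsilon^k$ which is central modulo $\epsilon$ is ad-nilpotent, so it can be inverted by Ore localization. Letting $k$ tend to infinity, this turns $\hA_F$ and its modules into sheaves on $X(F)$, which we use freely.

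\subsection{Annuli}
Let $B=S^1\times[0,1]$ be a properly embedded annulus in a 3-manifold $W$, with core $\gamma$ and boundary curves $\gamma_0,\gamma_1$. Put $\tilde f_B=P_N(\gamma_1)-P_N(\gamma_0)$, and let $\tau_B$ be the Dehn twist along $B$.

\begin{lemma}\label{annulus}
\begin{enumerate}
\item There is a $\C[[\epsilon]]$-linear operator $D_B$ on $\hS(W)$ with $\epsilon D_B=\tilde f_B$ and $D_B\emptyset=0$, such that
\[D_B(aw)=\epsilon^{-1}[\tilde f_B,a]\,w+aD_Bw\qquad(a\in\hA_{\partial W}).\]
\item Adjoin $\lambda$ with $\lambda+\lambda^{-1}=\Tr\rho(\gamma)$ and invert $\lambda-\lambda^{-1}$. Then the operator $\w=\frac{N}{2(\lambda-\lambda^{-1})}D_B$ on $V_W$ is diagonalizable with integer eigenvalues. For a suitable direction of the twist, $\tau_B^N=\lambda^{\w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a link meeting $B$ transversally at distinct heights $s_1<\dots<s_k$. Let $J_i$ be the operation which makes the $i$-th strand spiral once around $S^1\times\{s_i\}$. These operations commute, and their product is $\tau_B$. By the Kauffman relation, the circles of $B$ just above and just below the height $s_i$ act as $tJ_i+t^{-1}J_i^{-1}$ and $t^{-1}J_i+tJ_i^{-1}$; this is the local computation behind (b), compare \cite{Le}. Applying $P_N$ and summing over $i$, we get $\tilde f_BL=\epsilon D_BL$, where
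\begin{equation}\label{DB}
D_BL=\frac{t^N-t^{-N}}{\epsilon}\sum_i(J_i^N-J_i^{-N})L,\qquad\frac{t^N-t^{-N}}\epsilon=\frac2N+O(\epsilon^2).
\end{equation}

We must check that this is well defined, since $\hS(W)$ may have torsion. Isotopies and Kauffman relations decompose into moves which take place either away from $B$ or inside a neighbourhood $B\times[-1,1]$. The first kind do not affect \eqref{DB}. For the second kind, the relative skein modules of this solid torus are free by (d), so division by $\epsilon$ is unambiguous there. The Leibniz rule follows by separating the intersection points of $a$ from those of $w$.

At $\epsilon=0$ we have $t^N=-1$, hence $J_i^N+J_i^{-N}=\lambda+\lambda^{-1}$ for every $i$. So $L$ splits into pieces on which $J_i^N=\lambda^{w_i}$, with $w_i=\pm1$. On such a piece, $\w=\sum w_i$ and $\tau_B^N=\lambda^{\sum w_i}$.
\end{proof}

\subsection{Thickened surfaces}

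\begin{proposition}\label{surface}
Up to $\equiv$, the element $\tilde f$ depends only on $f$, and
\[\tilde f\,\tilde g\equiv\widetilde{fg}+\frac\epsilon2\{f,g\}.\]
Moreover $[\tilde f,\tilde g]=\epsilon\{f,g\}$ modulo $\epsilon^2$.
\end{proposition}

\begin{proof}
We may assume that $F$ is connected. For a torus the result follows from the product-to-sum formula \cite{FG}, which shows that threading multicurves by $P_N$ is a morphism from the skein algebra with parameter $t^{N^2}=-e^{-\epsilon}$. So let $F$ have genus $g\ge2$.

\emph{Commutators.} The expression $\epsilon^{-1}[\tilde f,\tilde g]$ defines a biderivation of $Z_F$, as in the theory of Poisson orders \cite{BG}. Apply Lemma \ref{annulus} to $B=\gamma\times[0,1]\subset F\times[0,1]$, with $\gamma$ non-separating. Let $h$ be a function of weight $j$ for the grading obtained when $N=1$. Then $\tau_B^Nh=\lambda^{Nj}h$. Since $A_F$ is torsion-free and $\lambda$ is transcendental, $h$ has weight $Nj$ in $A_F$. Thus $D_Bh=2(\lambda-\lambda^{-1})jh$ for every $N$. By (a), this is $\{\gamma,h\}$. The last assertion follows, as such curves generate $Z_F$.

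\emph{Reformulation.} Let $K$ be the fraction field of $Z_F$. Let $K'$ consist of the elements of the localization of $\hA_F$ whose reduction lies in $K$, taken up to $\equiv$. With the product $a\circ b=\frac12(ab+ba)$, it is a commutative associative algebra, and a square-zero extension of $K$ by $\epsilon K$. It remains to find a section $s:K\to K'$ of $\C$-algebras with $s(\gamma)=P_N(\gamma)$ for all non-separating $\gamma$. Recall that a section can be prescribed freely on a transcendence basis, and is determined by its values there.

Triangulate the sphere with vertices $0,\dots,g$ and with edges $\{0,i\}$ for $1\le i\le g$, $\{i,i+1\}$ for $1\le i<g$, and $\{1,j\}$ for $3\le j\le g$. Remove a disc around each vertex and identify $F$ with the double. The edges give a pants decomposition $(a_e)$, and the vertices give disjoint curves $b_i$. The curve $b_i$ meets $a_e$ once if $i\in e$, and misses it otherwise. The twists $\tau_e$ and $\tau_{b_i}$ along these curves include Lickorish's generators of the mapping class group. Call an essential simple closed curve \emph{light} if it meets each $a_e$ at most once.

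\emph{A quantum torus.} Let $\Lambda$ be the lattice of integer vectors indexed by the edges which have even sum around each pair of pants, and let $\Lambda^*$ consist of the vectors pairing evenly with $\Lambda$. By \cite{DS}, the action on the coloured graphs of the associated handlebody gives a morphism $\sigma$ from $\hA_F$ to a quantum torus $\mathcal T$. This torus has monomials $E^kQ^m$ with $k\in\Lambda$, $m\in\Lambda^*$ and $Q_eE_e=tE_eQ_e$, and we invert the Laurent polynomials in $Q$ which are non-zero modulo $\epsilon$. Here $E_e$ shifts the colour $c_e$ and $Q_e=t^{c_e+1}$, so that $\sigma(a_e)=-Q_e^2-Q_e^{-2}$.

For any other light curve $b$, one has $\sigma(b)=\sum_kx_k$ with $x_k=E^k\phi_k$. The sum is over the vectors with $k_e=\pm1$ if $b$ meets $a_e$, and $k_e=0$ otherwise. The $\phi_k$ are products of fusion coefficients \cite{MV}. Up to sign, an edge of colour $a$ contributes $1$ or $[a]/[a+1]$. A vertex where $b$ passes from the colour $a$ to the colour $a'$, the third colour being $c$, contributes
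\[1,\qquad\frac{[\frac{a'+c-a}2]}{[a']},\qquad\frac{[\frac{a+a'+c}2+1]\,[\frac{a+a'-c}2]}{[a][a']}\]
for the shifts $(+,+)$, $(+,-)$ and $(-,-)$. Twists contribute monomials; in particular $\tau_e$ multiplies $x_k$ by $Q_e^{\pm2k_e}$, up to a sign and a power of $t$. We only need the resulting shape:
\begin{equation}\label{shape}
\phi_k=\pm t^jQ^m\prod_i(1-t^{2j_i}Q^{2m_i})^{\pm1},\qquad m,m_i\in\Lambda^*,\quad\langle k,m_i\rangle=\pm2 .
\end{equation}

For a vertex $i$, let $\mathcal C_i$ consist of the $a_e$ and of the curves $\bigl(\prod_{e\in I}\tau_e\bigr)b_j$, where $j\ne i$ and $I$ is any set of edges at $j$. These curves are light. The terms $x_k$ of $b_j$ are linear combinations of them with coefficients rational in $Q$. Every edge has an end $j\neq i$, so the exponents $k$ obtained in this way generate a lattice containing all even vectors. This has two consequences. Taking $N=1$, we see that $\mathcal C_i$ contains a transcendence basis of $K$. For any $N$, the image $\sigma(Z_F)$ is central modulo $\epsilon$, since it commutes with the $a_e$ and the $x_k$.

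\emph{Light curves.} Let $\Fr$ be the substitution $E\mapsto E^N$, $Q\mapsto Q^N$. It identifies the commutative torus at $t=-1$ with the centre of $\mathcal T/\epsilon$, and $\tr$ is the projection onto this centre. Let $s_0$ be the section, for the product $\circ$, which sends $E^k$ to $E^{Nk}$ and $Q^m$ to $Q^{Nm}$. We claim that for every light curve $b$,
\begin{equation}\label{light}
\sigma(P_N(b))\equiv s_0\bigl(\sigma(b)|_{t=-1}\bigr)+\frac{\epsilon}{N}\Fr(c_b),\qquad\text{with $c_b$ independent of $N$}.
\end{equation}
For $b=a_e$ this is clear, with $c_b=0$. Otherwise, as $P_N$ is odd, the exponent of $E_e$ in any term of $\sigma(P_N(b))$ is odd and between $-N$ and $N$ whenever $b$ meets $a_e$. So the only terms with exponent divisible by $N$ are the $x_k^N$. The other terms are traceless, and they vanish modulo $\epsilon$ by centrality. Now
\[x_k^N=E^{Nk}\prod_{p=0}^{N-1}\phi_k(t^{pk}Q,t),\]
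and by \eqref{shape} the product reduces modulo $\epsilon$ to $\Phi=\Fr(\phi_k|_{t=-1})$. Let $\alpha$ and $\beta$ be the values at $t=-1$ of $t\partial_t\log\phi_k$ and $\sum_ek_eQ_e\partial_{Q_e}\log\phi_k$. The average of $z/(1-z)$ over the multiples of $z$ by $N$-th roots of unity is $z^N/(1-z^N)$. By \eqref{shape}, the traces of these two logarithmic derivatives at $t=\zeta$ are therefore $\Fr\alpha$ and $\Fr\beta$. Hence
\begin{align*}
x_k^N&\equiv E^{Nk}\Phi\cdot\Bigl(1-\frac{\epsilon}{N^2}\Fr\Bigl(N\alpha+\frac{N(N-1)}2\beta\Bigr)\Bigr),\\
s_0(x_k|_{t=-1})=E^{Nk}\circ\Phi&\equiv E^{Nk}\Phi\cdot\Bigl(1-\frac\epsilon2\Fr\beta\Bigr).
\end{align*}
The ratio is $1-\frac\epsilon N\Fr(\alpha-\beta/2)$, which proves \eqref{light}.

By \eqref{light}, $\sigma(Z_F)$ has transcendence degree $6g-6$, so $\sigma$ is injective on $Z_F$. It also commutes with $\tr$, because over $K$ the traceless elements are the sums of commutators. Suppose that light curves $\gamma_i$ satisfy a polynomial relation $\Pi(\gamma_1,\dots,\gamma_p)=0$ in $Z_F$. By \eqref{light}, the image under $\sigma$ of $\Pi(P_N(\gamma_1),\dots,P_N(\gamma_p))\in K'$ is
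\[\frac\epsilon N\Fr\Bigl(\sum_i\sigma(\partial_i\Pi)|_{t=-1}\,c_{\gamma_i}\Bigr).\]
This vanishes for $N=1$ by (a), hence for every $N$. So there is a unique section $s$ with $s(b)=P_N(b)$ for all light curves $b$.

\emph{Invariance.} A mapping class commutes with $s$ as soon as it sends some $\mathcal C_i$ to light curves. This is clear for $\tau_e$. Consider $\tau_{b_i}$. It sends $a_e$ to $a_e$ or to $\tau_e^{-1}b_i$, and it commutes with $\tau_e$ when $i\notin e$. So we only have to examine $\tau_{b_i}\tau_eb_j$ for $e=\{i,j\}$. This curve is disjoint from $\tau_{b_i}\tau_eb_i=a_e$. It meets another $a_{e'}$ at most as often as $b_i\cup b_j$ does, that is, at most once. Hence $s$ commutes with the whole mapping class group. Every non-separating curve is the image of some $a_e$, so the proof is complete.
\end{proof}

\subsection{Handlebodies and compression bodies}
Let $C$ be obtained from a ball by attaching $q\ge4$ one-handles, with cores $h_1,\dots,h_q$, and by taking boundary connected sums with thickened closed surfaces $F_1,\dots,F_p$. Its boundary consists of an outer surface $\Sigma$ and of $F=\coprod F_j$. The case $p=0$ is that of a handlebody.

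Let $U_C$ be the set of characters of $C$ which restrict to $X^\circ(F)$ and are irreducible on the subgroup generated by any $q-1$ of the $h_i$. It is a smooth irreducible variety, Lagrangian in $X^\circ(\partial C)$. It embeds in $X^\circ(\Sigma)$, as $\pi_1\Sigma\to\pi_1C$ is onto. Put $n_C=N^{\dim U_C}$. The torsion $T_C$ is a volume form on $U_C$, normalized as before. We denote by $\hV_C$ the sheaf defined by $\hS(C)$.

We only consider annuli $B\subset C$ whose core is non-zero in $H_1(C,\Z/2)$. Then the boundary curves are non-separating and the trace of the core is not constant. The function $f_B=\gamma_1-\gamma_0$ vanishes on $X(C)$, and we write $X_B$ for its Hamiltonian vector field. It generates a Goldman twist flow \cite{Gol}.

\begin{lemma}\label{span}
The fields $X_B$ span the tangent space at every point of $U_C$.
\end{lemma}
\begin{proof}
For the vertical annuli over non-separating curves of $F$, the fields $X_B$ project to a spanning set of $H^1(F,\Ad_\rho)$. The kernel of $H^1(C,\Ad_\rho)\to H^1(F,\Ad_\rho)$ is spanned by the classes dual to $\Delta\otimes\xi$, where $\xi\in\mathfrak{sl}_2$ and $\Delta$ is one of the $p+q$ discs which cut $C$ into a ball and $F\times[0,1]$. Add to $\Delta$ a band running along a simple loop $\gamma$ of $\Sigma$, on one side of $\partial\Delta$. This gives an annulus for which $X_B$ is a non-zero multiple of the class dual to $\Delta\otimes\rho(\gamma)_0$, where the subscript denotes the traceless part; see \cite[Section 3]{Mar}. We can take $\gamma=h_i$ or $\gamma=h_ih_j^{\pm1}$, with indices in a set of $q-1$ handles. By irreducibility, the corresponding $\rho(\gamma)_0$ span $\mathfrak{sl}_2$.
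\end{proof}

\begin{proposition}\label{rank}
Over $U_C$, the sheaf $V_C$ is locally free of rank $n_C$, and $\hV_C$ has no $\epsilon$-torsion.
\end{proposition}
\begin{proof}
For a handlebody this follows from (c) and (d). In general, each $G_k=\epsilon^k\hS(C)/\epsilon^{k+1}\hS(C)$ is a quotient of the $A_{\partial C}$-module $V_C$, which is coherent since it is cyclic over $A_\Sigma$. By Lemma \ref{annulus} and Proposition \ref{surface}, $D_B$ acts on $G_k$ as a differential operator with symbol $X_B$. By Lemma \ref{span}, $G_k$ locally admits a connection, so it is locally free on $U_C$. Its rank is a multiple of $n_C$ by (c).

Fill each $F_j$ with a handlebody $H_j$, so as to obtain a handlebody $H\supset C$, and let $\rho$ be a general point of $X(H)$. Then $\rho\in U_C$, and $G_k$ surjects onto $V_H$, so its rank is positive. It remains to show that the fibre $V_C(\rho)$ has dimension $n_C$. For this it suffices to prove that the natural surjection
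\begin{equation}\label{fill}
V_C(\rho)\otimes_{A_F}\bigotimes_jV_{H_j}(\rho)\longrightarrow V_H(\rho)
\end{equation}
is injective. Indeed $V_{H_j}(\rho)$ is the simple $A_{F_j}$-module, by (c) or by inspection for a solid torus. So the source has dimension $\dim V_C(\rho)/N^{d(F)}$, while the target has dimension $n_C/N^{d(F)}$.

The kernel of $V_C\to V_H$ is spanned by the handle slides $v\cdot\partial_c$. Here $c\subset F_j$ is a meridian of $H_j$ with two marked points, $v$ is a tangle in $C$ ending at these points, and $\partial_c$ is the difference of the two arcs of $c$, viewed in $F_j\times[0,1]$. Let $\mathcal B$ be the skein algebra, at $t=\zeta$, of tangles in $F_j\times[0,1]$ with these two points as ends on each face. Let $\mathcal I$ be the ideal spanned by the tangles which miss some level $F_j\times\{s\}$. An element of $v\,\mathcal I\,\partial_c$ is a sum of products $v'a$, where $v'\in V_C$ and $a\in A_{F_j}$ kills the empty link of $H_j$. It therefore vanishes in the source of \eqref{fill}. So we only need a function $z\in Z_{F_j}$ with $z(\rho)\neq0$ and $z\,\partial_c\in\mathcal I\,\partial_c$.

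Modulo $\mathcal I$, the half twist of the two strands and the changes of framing are powers of $\zeta$. The quotient of the framed braid group by these elements is $H_1(F_j)$. Hence two framed braids with the same homology class agree in $\mathcal B/\mathcal I$ up to a power of $\zeta$. Let $J$ be the braid in which one strand goes around a simple curve $\gamma$. As in Lemma \ref{annulus}, $J^N+J^{-N}=\Tr\rho(\gamma)$, so
\[z=J^{4N}+J^{-4N}-2\]
is a non-constant polynomial in $\Tr\rho(\gamma)$. If $F_j$ has genus at least 2, take $\gamma$ separating and essential in $H_j$. Then $J^{2N}=1$ modulo $\mathcal I$, so $z\in\mathcal I$. If $F_j$ is a torus, take for $\gamma$ a longitude of $H_j$, and let $J'$ be the braid obtained by translating the torus once along $\gamma$. Then $J'\partial_c=\partial_c$, and $J'^{2N}=J^{4N}$ modulo $\mathcal I$, so $z\,\partial_c\in\mathcal I\,\partial_c$. In both cases $z(\rho)\ne0$, as $\rho$ is general.
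\end{proof}

The lift $f\mapsto\tilde f$ extends to local functions on $X^\circ(\partial C)$ by Proposition \ref{surface}. If $f$ vanishes on $U_C$, then by Proposition \ref{rank} the element $\tilde f$ acts on $\hV_C/\epsilon^2$ as $\epsilon D_f$, for an operator $D_f$ on $V_C$ with symbol $X_f$. The induced operator on $\det V_C$ depends only on $f$.

\begin{proposition}\label{compression}
Up to a constant, there is a unique multivalued section $\delta_C$ of $\det V_C$ over $U_C$ which is killed by all the $D_B$. Some power of it is a nowhere vanishing algebraic section, and
\[D_f\delta_C=\frac{n_C}2\dv_{T_C}(X_f)\,\delta_C\]
for every $f$ vanishing on $U_C$. For $N=1$, $\delta_C$ is the empty link.
\end{proposition}
\begin{proof}
By Proposition \ref{surface}, we have $D_{gf}=gD_f+\frac{n_C}2X_f(g)$ on $\det V_C$. We also have $\dv(gX_f)=g\dv(X_f)+X_f(g)$. Therefore
\[\nabla_{X_f}=D_f-\frac{n_C}2\dv_{T_C}(X_f)\]
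defines an algebraic connection on $\det V_C$. By naturality, it is invariant under every $\tau_B$, and so is $T_C^{\otimes2}$.

Fix $B$ and adjoin $\lambda$ as in Lemma \ref{annulus}. The grading $\w$ defines an algebraic action $\Phi_z$ of $\C^*$ on the base and on $V_C$. It fixes $\lambda$, and its generator on the base is $\xi=\frac N{2(\lambda-\lambda^{-1})}X_B$. The map $\tau_B^{Nk}$ is obtained by substituting $z=\lambda^k$ in $\Phi_z$. So for any rational differential form $\alpha$,
\begin{equation}\label{shear}
\tau_B^{Nk}\alpha=(\Phi_z\alpha)|_{z=\lambda^k}+k\,\frac{d\lambda}\lambda\wedge(\Phi_z\,i_\xi\alpha)|_{z=\lambda^k}.
\end{equation}
For a volume form the last term vanishes, since $\xi(\lambda)=0$. Thus $\Phi_zT_C^{\otimes2}=T_C^{\otimes2}$ holds for the infinitely many values $z=\lambda^k$. Being rational in $z$, this identity holds for all $z$. Hence $\dv_{T_C}(X_B)=0$ and $\nabla_{X_B}=D_B$. In other words, the orbits of $\Phi$ in $\det V_C$ are horizontal.

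Next we show that $\nabla$ is flat. Take a non-zero rational section $v$ of $\det V_C$ which is homogeneous, of weight $j$, and write $\nabla v=\alpha\otimes v$. Then $i_\xi\alpha=j$. The invariance of $\nabla$ under $\tau_B^{Nk}$ reads $\tau_B^{Nk}\alpha=\alpha+kj\,d\lambda/\lambda$. Comparing with \eqref{shear}, we get $\Phi_z\alpha=\alpha$ for $z=\lambda^k$, hence for all $z$. So $i_\xi d\alpha=L_\xi\alpha-d(i_\xi\alpha)=0$. By Lemma \ref{span}, the curvature vanishes.

Finally, choose a general point $\rho$, annuli whose vector fields form a basis at $\rho$, and a non-zero $v\in\det V_C(\rho)$. Near $(1,\dots,1)$, the map
\[(z_1,\dots,z_m)\mapsto\Phi^1_{z_1}\cdots\Phi^m_{z_m}v\]
is algebraic, and it parametrizes the graph of the flat section through $v$. So flat sections are algebraic functions, and they have finitely many branches. We take for $\delta_C$ such a section. It is characterized by $D_B\delta_C=0$, by Lemma \ref{span}. The last assertion follows from $D_B\emptyset=0$.
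\end{proof}

By \eqref{DB}, the equations $D_B\delta_C=0$ only involve the skein module at $\epsilon=0$.

\section{Gluing}\label{glue}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose a Heegaard splitting $M=C\cup_\Sigma H$, where $C$ is a compression body with inner boundary $\partial M$ and $H$ is a handlebody. By stabilizing and sliding handles, we can arrange that $q\geq4$ and that the cores $h_i$ of $C$ contain two disjoint generating sets of $\pi_1M$, and likewise for $H$. Then $X^\circ(M)=U_C\cap U_H$ as subschemes of $X^\circ(\Sigma)$.

By (d), we have $\hS(M)=\hS(C)\otimes_{\hA_\Sigma}\hS(H)$. We define the localized skein module as the sheaf $\hV_M=\hV_C\otimes_{\hA_\Sigma}\hV_H$. It receives an $\hA_{\partial M}$-linear map from $\hS(M)$, and its reduction is $V=V_C\otimes_{A_\Sigma}V_H$. Over $U_H$ the algebra $A_\Sigma$ is $\operatorname{End}(V_H)$. So by Proposition \ref{rank} and Morita equivalence, $V$ is locally free of rank $n_C/n_H=n$ over $X^\circ(M)$, and there
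\begin{equation}\label{hom}
V_C=\operatorname{Hom}(V_H,V),\qquad(\det V)^{n_H}=\det V_C\otimes(\det V_H)^{n}.
\end{equation}
This proves (1). We define $\delta$ by $\delta^{n_H}=\delta_C\,\delta_H^{\,n}$. For $N=1$ it is the empty link.

Let $\rho$ be regular. The Mayer--Vietoris sequence with coefficients in $\Ad_\rho$ and a count of dimensions give
\[0\to H^1(M)\to H^1(C)\oplus H^1(H)\to H^1(\Sigma)\to0,\qquad H^2(M)\simeq H^2(C).\]
Thus $U_C$ and $U_H$ are transverse along $Y$. It follows that $\operatorname{Tor}_1^{A_\Sigma}(V_C,V_H)=0$ on $Y$, so $\hV_M$ has no $\epsilon$-torsion there. If $f$ vanishes on $r(Y)$, then $\tilde f$ acts on $\hV_M/\epsilon^2$ as $\epsilon D_f$ for an operator $D_f$ on $V|_Y$.

By transversality, there is near $\rho$ a function $\varphi$ on $X(\Sigma)$ which vanishes on $U_H$ and agrees with $f$ on $U_C$. So $f-\varphi$ is a function on $X(\partial C)$ vanishing on $U_C$. The identity
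\[\tilde f(v\otimes v')=(\tilde fv-v\tilde\varphi)\otimes v'+v\otimes\tilde\varphi v'\]
gives
\begin{equation}\label{sum}
D_f(v\otimes v')=D_{f-\varphi}v\otimes v'+v\otimes D_\varphi v'.
\end{equation}
The surface $\Sigma$ has opposite orientations in $\partial C$ and $\partial H$. Hence $X_{f-\varphi}$ is the restriction of $X_\varphi$ to $U_C$, and it projects to $X_f$. In particular $X_\varphi$ is tangent to $U_C$ and to $U_H$, and it equals $X_f$ on $Y$. So $D_f$ has symbol $X_f$, which proves the existence in (2). Uniqueness holds because the elements of $V$ killed by $f$ generate $V|_Y$.

By multiplicativity of the torsion, $T=\pm T_CT_H/T_\Sigma$ under the exact sequence above. The form $T_\Sigma$ is a constant multiple of the Liouville form \cite{Wit}, so it is preserved by $X_\varphi$. Therefore, on $Y$,
\[\dv_T(X_f)=\dv_{T_C}(X_\varphi)+\dv_{T_H}(X_\varphi).\]
Equation \eqref{sum} says that the isomorphisms \eqref{hom} are compatible with the three operators. Proposition \ref{compression} then gives
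\[n_H\frac{D_f\delta}\delta=\frac{n_C}2\dv_{T_C}(X_\varphi)+n\,\frac{n_H}2\dv_{T_H}(X_\varphi)=\frac{n\,n_H}2\dv_T(X_f).\]
This is Equation \eqref{transport}.
\end{proof}

\section{Monodromy}\label{mono}

From now on $\partial M$ consists of tori. We keep the splitting of Section \ref{glue}, and we write $U_{C,1}$ and $U_{C,N}$ for the pull-backs of $U_C$ to $\T_1$ and $\T_N$.

\subsection{Properties of the character varieties}
Let $\Theta\subset U_{C,1}$ be the torus obtained from a representation by letting $(m_1,l_1)$ range over $|m_1|=|l_1|=2$, everything else being fixed.

\begin{lemma}\label{topology}
\begin{enumerate}
\item The variety $U_H$ is simply connected, and $U_{C,1}\to\T_1$ induces an isomorphism of fundamental groups.
\item The section $\delta_H$ is single-valued, and $\delta_C^N$ is single-valued on $U_{C,1}$.
\item The class of $\Theta$ generates $H_2(X^\circ(\Sigma),\Z[\frac12])$.
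\end{enumerate}
\end{lemma}
\begin{proof}
Put $G=\mathrm{SL}_2(\C)$. The variety $U_{C,1}$ is the quotient by $G/\pm1$ of an open subset of $\T_1\times(G/\C^*)^d\times G^q$. The complement of this subset has codimension at least 2, since $q\ge4$. As $G$ and $G/\C^*$ are simply connected, we get (1); the case of $H$ is the case $d=0$.

Let $B$ be the vertical annulus over the curve with eigenvalue $m_j$. The twist $\tau_B$ multiplies $l_j$ by $m_j^{\pm1}$ and fixes the other data. So $\Phi_z$ multiplies $l_j$ by $z^{\pm N}$. The orbit of the unit circle covers $N$ times a generator of $\pi_1(\T_1)$, and it lifts to a closed horizontal loop in $\det V_C$. The same holds with $m_j$ and $l_j$ exchanged. This proves (2).

For (3), $X^\circ(\Sigma)$ is homeomorphic to the moduli space of stable $\mathrm{SL}_2$-Higgs bundles \cite{Sim}. The genus is at least 4, so this space contains the cotangent bundle of the moduli space of stable bundles, with a complement of codimension at least 2 \cite[Theorem II.6]{Fal}. The moduli space of stable bundles with trivial determinant is simply connected and has $\pi_2=\Z\oplus\Z/2$ \cite{DU}. So $H_2(X^\circ(\Sigma),\Z[\frac12])$ is cyclic.

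To see that $\Theta$ is a generator, integrate over $\Sigma$ the class $p_1$ of the universal adjoint bundle. This gives an integral class on $X^\circ(\Sigma)$. Since the bundle extends over $\Theta\times C$, its value on $\Theta$ can be computed on $\Theta\times\partial M$. Only the first torus contributes, and there the bundle is $1\oplus\mathcal P^2\oplus\mathcal P^{-2}$, with $\mathcal P$ the Poincar\'e line bundle. The value is $\pm4c_1(\mathcal P)^2=\pm8$, a unit of $\Z[\frac12]$.
\end{proof}

\subsection{Definition of the cochains}\label{cochains}
We pass to the analytic topology. On an affine open subset of $X^\circ(F)$, the algebra $\hA_F$ is isomorphic to $A_F[[\epsilon]]$ with a product given by bidifferential operators, and two such descriptions differ by differential operators. For deformations of the structure sheaf this is proved in \cite{Yek}. It follows from the fact that polydifferential cochains compute Hochschild cohomology. That fact is local in the \'etale topology and invariant under passing to matrices, so it also holds for an Azumaya algebra.

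We may therefore allow holomorphic coefficients in $\hA_F$, or Nash coefficients, that is, holomorphic functions which are algebraic. We extend scalars in $\hV_C$ and $\hV_H$ and form their tensor product $\hV_M$ over $Y$. These modules remain torsion-free, as both extensions of the structure sheaf are flat.

By lifting matrix units, $\hA_F$ is locally a matrix algebra over a deformation of the holomorphic functions. We use the standard local theory of such deformations \cite{KS,DAS}:
\begin{enumerate}
\item[(i)] Locally, the deformation is the Moyal algebra in Darboux coordinates $(s,v)$, in which a given Lagrangian submanifold is $\{v=0\}$. Its centre is $\C[[\epsilon]]$, and its $\C[[\epsilon]]$-linear derivations are locally of the form $\epsilon^{-1}\ad c$.
\item[(ii)] Two complete torsion-free modules which reduce to line bundles on the same Lagrangian submanifold are locally isomorphic. Their endomorphisms are the constants $\C[[\epsilon]]$.
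\end{enumerate}
An \emph{Euler derivation} is a $\C$-linear derivation $\mathcal E$ with $\mathcal E(\epsilon)=\epsilon$. A local example is $\epsilon\partial_\epsilon+\sum v_j\partial_{v_j}$. It is compatible, in the sense of the Leibniz rule, with the operator $\epsilon\partial_\epsilon$ on the standard module of series in $s$. By (i) and (ii), for $W=H,C,M$, any Euler derivation locally admits a compatible operator on $\hV_W[\epsilon^{-1}]$, unique up to $\C((\epsilon))$.

Let $\mathbb A=\mu_{N^\infty}\times\C((\epsilon))$, where $\mu_{N^\infty}$ is the group of roots of unity whose order divides a power of $N$. We write it additively; it is a $\Z[\frac12]$-module. On a fine open cover of $X^\circ(F)$, choose isomorphisms of $A_F$ with a matrix algebra and Euler derivations $\mathcal E_i$. On the overlaps, choose transition matrices $g_{ij}$ of determinant 1, and elements $c_{ij}$ with $\mathcal E_i-\mathcal E_j=\ad c_{ij}$. We get an $\mathbb A$-valued 2-cocycle
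\[\beta_F=(g_{ij}g_{jk}g_{ki},\ c_{ij}+c_{jk}+c_{ki}),\]
whose class does not depend on the choices.

For $W=H,C,M$, we work over $U_H$, $U_{C,1}$ and $Y_N$ respectively, or over a cover. Choose local $A_{\partial W}$-linear isomorphisms $p_i$ from the standard column module to $V_W$, taking the standard volume element to a branch of $\delta_W$. Choose also operators $\mathcal E_i^W$ compatible with $\mathcal E_i$. Set
\[\alpha_W=(p_i^{-1}p_jg_{ji},\ \mathcal E^W_i-\mathcal E^W_j-c_{ij}).\]
By Lemma \ref{topology}(2), this is an $\mathbb A$-valued 1-cochain. Other choices of $p_i$ and $\mathcal E_i^W$ change it by a coboundary. The definitions give
\begin{equation}\label{cob}
d\alpha_H=-\beta_\Sigma,\qquad d\alpha_C=\beta_\Sigma-\beta_{\partial M},\qquad\alpha_M=\alpha_C+\alpha_H.
\end{equation}
For the last equality we use $p_i^C\otimes p_i^H$ and $\mathcal E_i^C\otimes1+1\otimes\mathcal E_i^H$ on the tensor product. Below we regard \v Cech cochains as singular cochains.

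On the boundary everything is explicit. Put $s_j=\frac1N\log\mathsf M_j^N$ and $v_j=\frac1N\log\mathsf L_j^N$, so that $[v_j,s_j]=\hbar$. The elements $\mathsf M_je^{-s_j}$ and $\mathsf L_je^{-v_j}$ commute with all $s_i$ and $v_i$, and they generate a constant algebra of $n\times n$ matrices. Take $\mathcal E=\epsilon\partial_\epsilon+\sum v_j\partial_{v_j}$. A change of branch adds a constant to $v_j$, so the $c_{ij}$ are constant combinations of the $s_j/\hbar$. Hence the second component of $\beta_{\partial M}$ lies in $\epsilon^{-1}\C$.

The first component is trivial on $\T_N$, where the matrix algebra is globally trivialized. On $\T_1$, its value on $\Theta$ is the commutator of the two matrices which implement $x_1\mapsto e^{2\pi i/N}x_1$ and $y_1\mapsto e^{2\pi i/N}y_1$. These are a shift matrix and a clock matrix, so the commutator is a primitive $N$-th root of unity $\eta$ depending only on $\zeta$. By \eqref{cob},
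\begin{equation}\label{theta}
\beta_\Sigma(\Theta)=\beta_{\partial M}(\Theta)\in\{\eta\}\times\epsilon^{-1}\C .
\end{equation}

The module $\mathcal F$ has a cochain $\alpha_{\mathcal F}$ as well, defined by its standard basis and by the operator $\epsilon\partial_\epsilon$ acting on $e^{S/\hbar}a$. This operator acts on $a$ as $\epsilon\partial_\epsilon-S/\hbar$, and two branches of $S$ differ by an affine function of the $s_j$. So, with the explicit choices on $\T_N$, both $\beta_{\partial M}$ and $\alpha_{\mathcal F}$ take values in $\{1\}\times\epsilon^{-1}\C$.

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{main2}]
We work on a dense Zariski open subset of $Y_N$. By (ii), the morphisms $\hV_M\to\mathcal F$ form a local system of rank one over $\C[[\epsilon]]$. Let $\Psi$ be a local generator, and let $\Psi_0:V\to\OO^n$ be its reduction modulo $\epsilon$.

\emph{The leading term.} On $\mathcal F$, the element $\tilde f$ acts entry by entry, as the Weyl quantization of $f$. If $f$ vanishes on $r(Y)$, a Taylor expansion gives
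\[\tilde f\,(e^{S/\hbar}a)=\epsilon\,e^{S/\hbar}\bigl(X_f+\tfrac12\dv_{ds}(X_f)\bigr)a+O(\epsilon^2),\]
where $ds=ds_1\wedge\dots\wedge ds_d$. The map $\Psi_0$ intertwines $D_f$ with this operator. By Equation \eqref{transport}, $\det\Psi_0$ therefore sends $\delta$ to a constant times $\vartheta^{n/2}$.

Both $V$ and $\OO^n$ are modules of rank $n$ over the same Azumaya algebra, so there is a rational isomorphism $R_0$ between them, and $\Psi_0=\sqrt\vartheta\,uR_0$ for some function $u$. We have just seen that $u^n\det R_0(\delta)$ is constant. So $u$ is algebraic, and its monodromy lies in $\mu_{N^\infty}$ by Lemma \ref{topology}(2).

\emph{The monodromy.} Let $\chi(\gamma)\in\C[[\epsilon]]^\times$ be the monodromy of $\Psi/\sqrt\vartheta$. Its constant term is the monodromy of $u$. Normalize local generators so that $\det(\Psi_0/\sqrt\vartheta)$ sends a branch of $\delta$ to 1. To define $\alpha_M$, we may use $p_i=(\Psi_0/\sqrt\vartheta)^{-1}$ and the operators pulled back from $\mathcal F$ by $\Psi$. Up to a universal sign in each component, we find
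\begin{equation}\label{chi}
(\alpha_M-\alpha_{\mathcal F})(\gamma)=\bigl(\chi(\gamma)|_{\epsilon=0},\ \epsilon\partial_\epsilon\log\chi(\gamma)\bigr).
\end{equation}

The cycle $\gamma+\iota\gamma$ is null-homologous in $\T_N$. By Lemma \ref{topology}(1), it bounds a chain $\Gamma_C$ in $U_{C,N}$ and a chain $\Gamma_H$ in $U_H$. By \eqref{cob},
\[(\alpha_M-\alpha_{\mathcal F})(\gamma+\iota\gamma)=\beta_\Sigma(\Gamma_C-\Gamma_H)-\beta_{\partial M}(\Gamma_C)-\alpha_{\mathcal F}(\gamma+\iota\gamma).\]
The last two terms lie in $\{1\}\times\epsilon^{-1}\C$. By Lemma \ref{topology}(3), the cycle $\Gamma_C-\Gamma_H$ is homologous to $k\Theta$ for some $k\in\Z[\frac12]$. To find $k$, integrate the symplectic form of $X^\circ(\Sigma)$. It vanishes on $U_H$, and on $U_C$ it equals the pull-back of the form of $X^\circ(\partial M)$. With a suitable orientation of $\Theta$, we get $k=2\kappa(\gamma)$. So by \eqref{theta} the right-hand side lies in $\{\eta^{2\kappa(\gamma)}\}\times\epsilon^{-1}\C$.

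The second component of \eqref{chi} lies in $\epsilon\,\C[[\epsilon]]$, so it vanishes on $\gamma+\iota\gamma$. Replacing $\eta$ by its inverse if necessary, we obtain $\chi(\gamma+\iota\gamma)=\eta^{2\kappa(\gamma)}$. The symmetry $\psi_\nu(x)\mapsto\psi_{-\nu}(x^{-1})$ of $\mathcal F$ commutes with $\hA_{\partial M}$, and $\iota$ preserves $\vartheta$ up to sign. Hence $\chi(\iota\gamma)=\chi(\gamma)$. As the constant term of $\chi(\gamma)$ has odd order,
\[\chi(\gamma)=\eta^{\kappa(\gamma)}.\]
This proves (2). The function $u^N$ is algebraic and single-valued, hence rational.

\emph{The higher terms.} We show by induction on $k$ that, modulo $\epsilon^k$, the map $\Psi$ sends Nash germs to germs with Nash amplitude. For $k=1$ this was shown above. Assume it for some $k\geq1$, and compose $\Psi$ with the quotient of $\mathcal F$ by its Nash submodule. The result is $\epsilon^k$ times a morphism of modules over the Nash version of $\hA_{\partial M}$. Its reduction is $A_{\partial M}$-linear, so it equals $h\Psi_0$ for a holomorphic germ $h$, defined modulo Nash germs. Both $h\Psi_0$ and $\Psi_0$ intertwine the operators $D_f$. So every $X_f(h)$ is Nash, that is, $dh$ is Nash.

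Choose $w\in\hS(M)$ and an entry of $\Psi(w)$ with non-zero leading coefficient. Let $h'$ be the ratio of its coefficient of $\epsilon^k$ to that leading coefficient. Then $h'-h$ is Nash. Since $\chi$ does not depend on $\epsilon$, the function $h'$ is single-valued on a Zariski open set. So $dh'$ is algebraic and single-valued, hence rational, and it has no periods. By the algebraic de Rham theorem, $h'$ is rational. Thus $h$ is Nash, which completes the induction.

The coefficients $R_k(w)$ of $e^{-S/\hbar}\Psi(w)/(\sqrt\vartheta\,u)$ are therefore algebraic and single-valued. So they are rational.
\end{proof}

\begin{remark}
For a knot exterior, $\Psi(\emptyset)$ is annihilated by the whole peripheral ideal. When $N=1$ we may take $u=1$ and $R_0(\emptyset)=1$. So every regular branch of the $A$-polynomial carries a formal solution with leading amplitude $\sqrt T$ and rational corrections of all orders. When $N>1$ we have not shown that the particular vector $R_0(\emptyset)$ is non-zero. We also make no claim about the actual asymptotics of the coloured Jones polynomials.
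\end{remark}

\end{document}
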